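\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\dv}{\mathbf{dim}\,}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Flag varieties of affine quivers]
{Flag varieties of affine quivers and the minimal imaginary root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a representation of an affine quiver whose dimension vector is bounded by the minimal
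imaginary root. We prove that every nonempty variety of flags of subrepresentations of $M$ is
isomorphic to a product of flag varieties of Dynkin quivers, and therefore has a cell decomposition.
This settles the case of quasi-simple representations in types $\wt E_6$, $\wt E_7$, $\wt E_8$,
which Zhou left open and to which he reduced the case of all indecomposable representations.
\end{abstract}

\maketitle

\section*{Introduction}
Let $Q$ be a finite quiver without oriented cycles and let $M$ be a finite-dimensional
representation of $Q$ over an algebraically closed field. For a sequence $\be=(e^1,\dots,e^m)$
of dimension vectors, the quiver flag variety $\Fl_\be(M)$ consists of the chains of subrepresentations
\[
F^1\subset\dots\subset F^m\subset M,\qquad \dv F^k=e^k.
\]
For $m=1$ these are the quiver Grassmannians. The fibers of the proper maps used by Lusztig \cite{L}
to construct canonical bases are also of this form. We call $M$ \emph{cellular} if $\Fl_\be(M)$
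has a cell decomposition (an affine paving) for all $m$ and all $\be$.

Since every projective variety is a quiver Grassmannian \cite{R}, one looks for cell decompositions
mainly for Dynkin and affine quivers. For quiver Grassmannians they were constructed by Lorscheid and
Weist \cite{LW} in type $\wt D$. Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} treated all
representations of Dynkin quivers and the indecomposable representations of affine quivers.
For flags of arbitrary length, Maksimau \cite{M} proved cellularity in types $A$ and $D$.
Zhou \cite{Z} treated type $E$ and the indecomposable representations in types $\wt A$ and $\wt D$.
In type $\wt E$ his theorem is conditional: the indecomposable representations are cellular, provided
that the quasi-simple regular ones are. Whether this hypothesis holds was left open.

The dimension vector of a quasi-simple representation is at most the minimal imaginary root $\delta$,
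and this is the only property we use. Our main result says that below $\delta$ an affine quiver has no
flag varieties beyond those of finite type.

\begin{thm}\label{intro1}
Let $Q$ be an affine quiver and let $M$ be any representation with $\dv M\le\delta$. Then every
nonempty variety $\Fl_\be(M)$ is isomorphic to a product of flag varieties of representations of
Dynkin quivers.
\end{thm}

For instance, if $Q$ is of type $\wt E_n$, we obtain either one flag variety of type $E_n$ or a product
of three flag varieties of type $A$. The Dynkin quivers and their representations depend on $\be$.
The proof uses the fact that the coordinates of $\delta$ along the arm containing an extending vertex
are $1,2,3,\dots$. We follow a flag along this arm. At each vertex, either the flag is completely
determined, or one of the incidence conditions imposed on it is redundant. In the second case the arm
can be made shorter.

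\begin{thm}\label{intro2}
Every representation $M$ of an affine quiver with $\dv M\le\delta$ is cellular. In particular, all
quasi-simple regular representations in types $\wt E_6$, $\wt E_7$ and $\wt E_8$ are cellular.
\end{thm}

Here $M$ may be decomposable, with extensions between its summands in both directions.
So the theorem covers all fibers of Lusztig's maps in weights up to $\delta$, including the singular ones.
It also supplies the hypothesis of Zhou's conditional theorem, which gives the following statement.

\begin{cor}\label{intro3}
Every indecomposable representation of an affine quiver is cellular.
\end{cor}

Let us say exactly what is taken from \cite{Z}. The proof of Theorem \ref{intro1} uses nothing from that
paper, and neither does the proof of Theorem \ref{intro2} outside type $\wt E_8$. In type $\wt E_8$ we
use Zhou's Dynkin theorem for five roots of $E_8$. Corollary \ref{intro3} uses his theorem on affine
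quivers. These two results are quoted in Theorem \ref{Zhou} and are not reproved here.
We do not prove that all decomposable representations of affine quivers are cellular.

The paper has three sections.\\
Section \ref{sec1} fixes the notation and treats direct sums.\\
Section \ref{sec2} contains the procedure for shortening an arm and the proof of Theorem \ref{intro1}.\\
Section \ref{sec3} applies this procedure to cell decompositions.

\section{Quiver flag varieties}\label{sec1}
\subsection{Definitions}
A representation $M$ of $Q$ consists of vector spaces $M_i$ and linear maps $M_\alpha:M_i\to M_j$,
one for each arrow $\alpha:i\to j$. For two representations $A$, $B$ the map
\begin{equation}\label{d}
\partial:\bigoplus_i\Hom(B_i,A_i)\to\bigoplus_{\alpha:i\to j}\Hom(B_i,A_j),\qquad
(\partial g)_\alpha=A_\alpha g_i-g_jB_\alpha,
\end{equation}
has kernel $\Hom(B,A)$ and cokernel $\Ext^1(B,A)$.

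We regard $\Fl_\be(M)$ as a reduced closed subvariety of a product of Grassmannians. A point $F$ is a
collection of subspaces $F^k_i\subset M_i$ such that
\[
\dim F^k_i=e^k_i,\qquad F^k_i\subset F^{k+1}_i,\qquad M_\alpha F^k_i\subset F^k_j\quad (\alpha:i\to j).
\]
Taking annihilators and reversing the order of the chain identifies $\Fl_\be(M)$ with a flag variety
of the dual representation $M^*$ of the opposite quiver.

A cell decomposition of a variety $X$ is a chain of closed subsets
$\emptyset=X_0\subset X_1\subset\dots\subset X_N=X$ such that each $X_l\setminus X_{l-1}$ is isomorphic
to an affine space. The empty variety has a cell decomposition, and so does a product of two varieties
with cell decompositions. If $\dim M_i\le 1$ for all $i$, then $\Fl_\be(M)$ has at most one point, so $M$ is cellular.

We use the following standard facts (see \cite{DR}). The indecomposable representations of a Dynkin quiver
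correspond to the positive roots. They can be listed as $N_1,N_2,\dots$ in such a way that
$\Ext^1(N_l,N_i)=0$ for $i\le l$. The regular representations of an affine quiver form an abelian category,
whose simple objects are called quasi-simple. This category is a direct sum of tubes, with no morphisms or
extensions between different tubes. In each tube the dimension vectors of the quasi-simple representations
add up to $\delta$.

\begin{thm}[Zhou \cite{Z}]\label{Zhou}\
\begin{enumerate}
\item Every representation of a Dynkin quiver is cellular.
\item In types $\wt A$ and $\wt D$ every indecomposable representation is cellular. The same holds for a quiver
of type $\wt E$ if all of its quasi-simple regular representations are cellular.
\end{enumerate}
\end{thm}

\subsection{Direct sums}
The next lemma is known (see \cite{CEFR} for Grassmannians and \cite{M} for flags). We include the proof.

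\begin{lem}\label{sum}
If $A$ and $B$ are cellular and $\Ext^1(B,A)=0$, then $A\oplus B$ is cellular.
\end{lem}
\begin{proof}
For $F\in\Fl_\be(A\oplus B)$ let $U^k=F^k\cap A$ and let $W^k$ be the projection of $F^k$ to $B$.
Let $X_{\ba,\bb}$ be the set of those $F$ for which $U$ has type $\ba$ and $W$ has type $\bb$.
The functions $\dim U^k_i$ are upper semicontinuous. So if we list the sets $X_{\ba,\bb}$ in weakly
decreasing order of $\sum_{k,i}a^k_i$, every initial segment has closed union. It is therefore enough to find
a cell decomposition of each $X_{\ba,\bb}$.

Let $Y=\Fl_\ba(A)\times\Fl_\bb(B)$. For vertices $i,j$ let $\cC_{ij}$ be the vector bundle on $Y$ whose fiber
at $(U,W)$ is
\[
\Hom(B_i,A_j)\big/\{g:\ gW^k_i\subset U^k_j \text{ for all } k\}.
\]
Choosing a basis of $B_i$ adapted to $W_i$, we see that the flags of subspaces of $A_i\oplus B_i$ which induce
$U_i$ and $W_i$ are exactly the flags
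\[
F^k_i=\{(u+g_iw,w):\ u\in U^k_i,\ w\in W^k_i\},\qquad g_i\in\Hom(B_i,A_i).
\]
Two maps $g_i$ give the same flag if and only if they have the same class in $\cC_{ii}$. These are the usual
coordinates on a Bia\l ynicki-Birula stratum of the flag variety of $A_i\oplus B_i$.
The subspaces $F^k_i$ form subrepresentations if and only if $(\partial g)_\alpha W^k_i\subset U^k_j$ for all $k$ and
all $\alpha:i\to j$. Hence $X_{\ba,\bb}$ is the kernel of the map of vector bundles
\[
\bigoplus_i\cC_{ii}\to\bigoplus_{\alpha:i\to j}\cC_{ij}
\]
induced by \eqref{d}. This map is surjective because $\Ext^1(B,A)=0$. So $X_{\ba,\bb}$ is a vector bundle over $Y$.
By the Quillen--Suslin theorem it is trivial over each cell of $Y$, and the preimages of the cells form a cell
decomposition.
\end{proof}

\begin{cor}\label{indec}
A representation of a Dynkin quiver is cellular if its indecomposable summands are cellular.
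\end{cor}

\section{Shortening an arm}\label{sec2}
In this section we fix $M$ and $\be$ and assume that $X=\Fl_\be(M)$ is nonempty.

\subsection{Frozen vertices}
\begin{dfn}
A vertex $i$ is \emph{frozen} if the flag $F^1_i\subset\dots\subset F^m_i$ is the same for all $F\in X$.
\end{dfn}

A vertex with $\dim M_i\le 1$ is always frozen. A frozen vertex imposes fixed incidence conditions on its
neighbors. We first show how to encode such conditions by an equioriented path.

\begin{lem}\label{tail}
Let $N$ be a representation of a quiver $P$, let $c$ be a vertex, and let
$L_1\subset\dots\subset L_r\subset N_c$ be subspaces, not necessarily distinct or nonzero.
Let $K^1\subset\dots\subset K^m$ be subspaces, each equal to zero or to one of the $L_i$.
Then the variety
\[
\{F\in\Fl_\be(N):\ K^k\subset F^k_c \text{ for all } k\}
\]
is isomorphic to a flag variety of the quiver obtained from $P$ by attaching a path
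$v_1\to\dots\to v_r\to c$.
\end{lem}
\begin{proof}
Extend $N$ by putting $L_i$ at the vertex $v_i$ and inclusions on the new arrows. Extend $\be$ by
$e^k_{v_i}=\dim(K^k\cap L_i)$. We claim that every flag of this type satisfies
\begin{equation}\label{forced}
F^k_{v_i}=K^k\cap L_i,\qquad K^k\subset F^k_c.
\end{equation}
This is clear if $K^k=0$. Let $K^k=L_l$. For $i\le l$ the subspace $F^k_{v_i}$ has the same dimension as $L_i$,
so it equals $L_i$. Since $F^k$ is a subrepresentation, $L_l$ is contained in $F^k_c$ and in $F^k_{v_i}$ for
$i>l$. The latter space has dimension $\dim L_l$, so it equals $L_l$. This proves \eqref{forced}.

Conversely, a flag in $N$ with $K^k\subset F^k_c$ for all $k$ extends to the new quiver by the constant
subspaces $K^k\cap L_i$. Restriction and extension are mutually inverse morphisms.
\end{proof}

\begin{lem}\label{split}
Let $Q$ be a tree and let $c$ be a frozen vertex. Let $Q_1,\dots,Q_s$ be the connected components of
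$Q\setminus\{c\}$. Then $X\simeq X_1\times\dots\times X_s$, where $X_l$ is a flag variety of the quiver obtained
from $Q_l\cup\{c\}$ by attaching a path at $c$.
\end{lem}
\begin{proof}
Let $K^1\subset\dots\subset K^m$ be the constant flag at $c$. Let $X_l$ be the variety of those flags of type $\be$ in the
restriction of $M$ to $Q_l\cup\{c\}$ for which $F^k_c=K^k$ for all $k$. No arrow joins two different components,
so $X$ is the product of the $X_l$. Since $\dim K^k=e^k_c$, the condition $F^k_c=K^k$ is equivalent to
$K^k\subset F^k_c$. Now apply Lemma \ref{tail} with $L_i=K^i$.
\end{proof}

\subsection{Narrow arms}
\begin{dfn}
Let $t\ge 1$. An \emph{arm} of $Q$ is a sequence of distinct vertices $1,\dots,t+1$ with the following properties:
for each $j\le t$ there is exactly one arrow between $j$ and $j+1$, in either direction, and no other arrow
is incident to any of the vertices $1,\dots,t$. We say that $M$ is \emph{narrow} along the arm if
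\[
\dim M_j\le j,\qquad j=1,\dots,t+1.
\]
\end{dfn}

No condition is imposed on the maps of $M$, or on its dimensions outside the arm.

\begin{thm}\label{main}
Let $M$ be narrow along an arm $1,\dots,t+1$, and suppose that the vertex $t+1$ is not frozen.
Then $X$ is isomorphic to a flag variety of a quiver $Q'$, which is obtained from $Q$ by deleting the vertex $1$ and
possibly reversing some arrows of the arm.
\end{thm}
\begin{proof}
The vertex $1$ is frozen. So there is $j$ with $1\le j\le t$ such that $1,\dots,j$ are frozen and $c=j+1$ is not.
The statement is invariant under duality, so we may assume that the arrow between these two vertices is
$\alpha:j\to c$. Put $n=\dim M_c$. Then
\[
2\le n\le j+1.
\]

Let $P$ be the quiver obtained by deleting the vertices $1,\dots,j$, and let $N$ be the restriction of $M$ to $P$.
The subspaces $H^k=M_\alpha F^k_j$ of $M_c$ do not depend on $F\in X$, and they increase with $k$.
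Restriction to $P$ gives an isomorphism
\begin{equation}\label{H}
X\simeq\{F\in\Fl_\be(N):\ H^k\subset F^k_c\text{ for all }k\}.
\end{equation}
Its inverse adds the constant flags at the vertices $1,\dots,j$. These flags are compatible with the arrows
between those vertices, because they come from a point of $X$.

We now discard the redundant conditions in \eqref{H}. Let
\[
D=\{e^1_c,\dots,e^m_c\}\cap\{1,\dots,n-1\}.
\]
For $d\in D$ let $k(d)$ be the largest $k$ with $e^k_c=d$, and put
\[
G_d=H^{k(d)},\qquad K^k=\sum_{d\in D,\ d\le e^k_c}G_d.
\]
The subspaces $G_d$ increase with $d$. Hence the $K^k$ increase with $k$, and each $K^k$ is zero or one of the $G_d$.
We claim that for $F\in\Fl_\be(N)$
\begin{equation}\label{HK}
H^k\subset F^k_c\text{ for all }k\quad\Longleftrightarrow\quad K^k\subset F^k_c\text{ for all }k.
\end{equation}
Assume the left hand side and let $d\in D$, $d\le e^k_c$. Members of a chain of subspaces are ordered by
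dimension, so $G_d\subset F^{k(d)}_c\subset F^k_c$. Conversely, assume the right hand side.
If $d=e^k_c$ lies in $D$, then $H^k\subset G_d\subset K^k\subset F^k_c$. If $e^k_c=n$, then $F^k_c=M_c$.
If $e^k_c=0$, then $H^k=0$ because $X$ is nonempty. This proves \eqref{HK}.

Let $r$ be the number of distinct nonzero subspaces among the $G_d$. Clearly $r\le n-1$. Suppose that $r=n-1$.
Then $D=\{1,\dots,n-1\}$ and
\[
0\subsetneq G_1\subsetneq\dots\subsetneq G_{n-1},
\]
so $\dim G_d\ge d$. But for every $F\in X$ the space $G_d$ lies in the $d$-dimensional member of the flag $F_c$.
This member is therefore equal to $G_d$ for every $d$, and $c$ is frozen, contrary to the choice of $c$. We conclude that
\[
r\le n-2\le j-1.
\]

Hence there is a chain $L_1\subset\dots\subset L_{j-1}$ which consists of the $r$ distinct nonzero subspaces $G_d$,
preceded by $j-1-r$ zero subspaces. By \eqref{H}, \eqref{HK} and Lemma \ref{tail}, $X$ is a flag variety of the quiver obtained
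from $P$ by attaching a path with $j-1$ new vertices at $c$. This quiver has the required form.
\end{proof}

\subsection{Affine quivers}
We now prove Theorem \ref{intro1} in a more precise form.

\begin{prop}\label{reduction}
Let $Q$ be an affine quiver, let $\dv M\le\delta$ and let $X=\Fl_\be(M)$ be nonempty.
\begin{enumerate}
\item In type $\wt A_n$ the variety $X$ is a point.
\item In type $\wt D_n$ it is a product of flag varieties of types $A$ and $D$.
\item In type $\wt E_n$ it is a flag variety of type $E_n$ or a product of three flag varieties of type $A$.
\end{enumerate}
\end{prop}
\begin{proof}
In type $\wt A_n$ all coordinates of $\delta$ are equal to one. In the other types $Q$ is a tree. Take the arm
which starts at an extending vertex and ends at the nearest branch vertex $c$. The coordinates of $\delta$ along
this arm are
\[
\wt D_n:\ (1,2),\qquad \wt E_6:\ (1,2,3),\qquad \wt E_7:\ (1,2,3,4),\qquad \wt E_8:\ (1,2,3,4,5,6).
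\]
So $M$ is narrow along it. If $c$ is not frozen, then Theorem \ref{main} deletes the extending vertex, and $X$ is a
flag variety of type $D_n$ or $E_n$, respectively.

If $c$ is frozen, we apply Lemma \ref{split}. In types $\wt E_n$ and $\wt D_4$ every $Q_l\cup\{c\}$ is a path
with end $c$, so all factors are of type $A$. In type $\wt D_n$ with $n\ge5$ two factors are of type $A$. The third
one contains the other branch vertex and is of type $D$.
\end{proof}

\begin{rem}
In types $\wt D$ and $\wt E$ the proof uses the inequalities $\dim M_i\le\delta_i$ only for the vertices of one arm.
The dimensions at all other vertices may be arbitrary. The same is true for Theorem \ref{intro2}.
\end{rem}

\begin{rem}
There are infinitely many isomorphism classes of representations of dimension $\delta$. However, for a fixed $\be$ their
flag varieties fall into finitely many isomorphism classes. Indeed, the Dynkin quivers and the dimension vectors
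produced by the proof are bounded in terms of $Q$ and $m$, and Dynkin quivers have finite representation type.
\end{rem}

\begin{example}
Let $Q$ be of type $\wt E_6$, with all arrows pointing to the branch vertex. Let $M$ be given by three complete
flags $L_i\subset P_i\subset V$, $i=1,2,3$, in a three-dimensional space. Take $m=2$. Let $e^1$ be equal to $1$ at the
branch vertex and to $0$ elsewhere. Let $e^2$ be equal to $(1,1,2)$ along the first arm and to $(0,1,2)$ along the other two.
Then $X$ consists of a plane $W$ and three lines $\ell,\ell_2,\ell_3$ such that
\[
L_1\subset W,\qquad \ell\subset W,\qquad \ell_2\subset W\cap P_2,\qquad \ell_3\subset W\cap P_3.
\]
The first two vertices of the first arm are frozen and the branch vertex is not. In the proof of Theorem \ref{main} we get
$G_1=0$ and $G_2=L_1$, so the plane $P_1$ is discarded and $X$ is a flag variety of type $E_6$.
For general $M$ it is a $\bP^1$-bundle over $\bP^1$, with four cells. If $L_1\subset P_2$ and $L_1\not\subset P_3$, then
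$X$ has a second component $\bP^1\times\bP^1$, on which $W=P_2$, and there are six cells.
\end{example}

\section{Cell decompositions}\label{sec3}
\subsection{Dynkin quivers}
Theorem \ref{main} also applies to Dynkin quivers, where it gives a short proof of most of
Theorem \ref{Zhou}(1). Call an indecomposable representation of type $E_8$ \emph{large} if it has dimension $6$ at
the branch vertex.

\begin{prop}\label{Dynkin}
All representations of types $A_n$, $D_n$, $E_6$ and $E_7$ are cellular. A representation of type $E_8$ is
cellular if its large indecomposable summands are cellular.
\end{prop}
\begin{proof}
We treat the types in the order $A$, $D$, $E_6$, $E_7$, $E_8$, each time for all orientations at once.
By Corollary \ref{indec} we may assume that $M$ is indecomposable, so that $\dv M$ is a positive root.
In type $A$ all its coordinates are at most one and there is nothing to prove.

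In type $D_n$ take an arm which consists of a leaf and the adjacent branch vertex. In types $E_6$ and $E_7$ take a
longest arm ending at the branch vertex. The coordinates of the highest root along these arms are
\[
D_n:\ (1,2),\qquad E_6:\ (1,2,3),\qquad E_7:\ (1,2,3,4).
\]
So $M$ is narrow.

In type $E_8$ there is exactly one root of each of the heights $29,28,\dots,24$. Their coordinates
along the longest arm are
\begin{gather*}
(2,3,4,5,6),\quad (1,3,4,5,6),\quad (1,2,4,5,6),\\
(1,2,3,5,6),\quad (1,2,3,4,6),\quad (1,2,3,4,5).
\end{gather*}
Every positive root can be joined to the highest root by adding simple roots one at a time. So all remaining positive
roots are bounded by the root of height $24$. Hence there are five large representations, and every other
indecomposable representation is narrow.

Let $M$ be narrow and let $\Fl_\be(M)$ be nonempty. If the branch vertex is frozen, then $\Fl_\be(M)$ is a product of
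flag varieties of type $A$ by Lemma \ref{split}. Otherwise Theorem \ref{main} changes the type as follows:
\[
D_n\to A_{n-1},\qquad E_6\to D_5,\qquad E_7\to E_6,\qquad E_8\to E_7.
\]
In each case the new type has already been treated.
\end{proof}

\subsection{The affine case}
\begin{proof}[Proof of Theorem \ref{intro2}]
By Proposition \ref{reduction}, a nonempty variety $\Fl_\be(M)$ is a product of flag varieties of Dynkin quivers.
If $Q$ is not of type $\wt E_8$, then no factor is of type $E_8$, and every factor has a cell decomposition by
Proposition \ref{Dynkin}. In type $\wt E_8$ we need in addition that the five large representations of a quiver of
type $E_8$ are cellular. This is part of Theorem \ref{Zhou}(1).
Finally, a quasi-simple representation has dimension vector at most $\delta$.
\end{proof}

\begin{cor}\label{directed}
Let $M=M_1\oplus\dots\oplus M_s$, where $\dv M_i\le\delta$ for all $i$ and $\Ext^1(M_l,M_i)=0$ for $i<l$.
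Then $M$ is cellular. In particular, every direct sum of pairwise non-isomorphic quasi-simple representations is
cellular, and so is a general representation of dimension $n\delta$ for every $n\ge1$.
\end{cor}
\begin{proof}
The first statement follows from Theorem \ref{intro2} and Lemma \ref{sum} by induction on $s$. For the second one,
group the summands according to their tubes. Each group has dimension vector at most $\delta$, and there are no extensions between
different groups. A general representation of dimension $n\delta$ is a direct sum of $n$ pairwise non-isomorphic
quasi-simple representations of dimension $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro3}]
Theorem \ref{intro2} verifies the hypothesis of Theorem \ref{Zhou}(2) for all quivers of types $\wt E_6$, $\wt E_7$
and $\wt E_8$. Types $\wt A$ and $\wt D$ are contained in Theorem \ref{Zhou}(2).
\end{proof}

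\end{document}
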